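\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ud}{\,\mathrm{d}}

\title{Multi-shop Ski Rental in a Changing Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-shop ski rental when shops open over time, each with its own entry fee and rent. This is the general online capital investment problem. For $n$ shops, its deterministic competitive ratio has been known since 1996 to lie between $\Omega(\log n/\log\log n)$ and $O(\log n)$. We determine the optimal ratios up to an \emph{additive constant}: $\log_2 n$ for deterministic strategies and $\ln\ln n+2\ln\ln\ln n$ for randomized ones. We also settle the dependence on the range of the fees and of the rents. Finally, we show that the ratios remain $\Theta(\log n)$ and $\Theta(\log\log n)$ when the consumer must equip a group whose size fluctuates without bound.
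\end{abstract}

\section{INTRODUCTION}

In the ski rental problem, a consumer weighs a recurring payment against a one-time payment without knowing how long her need will last. Ai \emph{et al.}~\cite{ai} let her choose among several shops. In their most general model, each shop charges an entry fee and she may move between shops. All prices are known on the first day, so her only uncertainty is the length of the season.

In the markets that motivate their model there is a second uncertainty. A better offer may appear tomorrow and make today's fee worthless. We study \emph{multi-shop ski rental with opening shops} (\texttt{MSR-O}), in which the consumer learns of a shop only when it opens. We also study two variants:
\begin{itemize}
\item \texttt{MSR-O} \emph{with bounded rents}: the ratio between the highest and the lowest rent is limited.
\item \texttt{MSR-O} \emph{for a group}: the number of skiers changes online, and an entry fee buys a membership that serves one skier at a time.
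\end{itemize}
Two scenarios illustrate the model.

\textbf{1. Equipment replacement:} New generations of a machine appear over time. The entry fee is the purchase price and the rent is the operating cost. A data center serving a varying load with several generations of servers faces the group variant.

\textbf{2. Refinancing:} Lenders keep publishing new offers. The entry fee is the closing cost and the rent is the interest.

\subsection{Related Work}

Ski rental has deterministic ratio $2$ and randomized ratio $e/(e-1)$~\cite{karlin}. With many options, all known in advance, the worst-case ratios are $4$~\cite{damaschke,meng} and $e$~\cite{lotker,acr}. Ai \emph{et al.}~\cite{ai} describe the optimal mixed strategy for a given list of shops. El-Yaniv and Karp~\cite{elyaniv} treat changing offers with a fixed changeover penalty.

Closest to our work is that of Azar, Bartal, Feuerstein, Fiat, Leonardi and Ros\'en~\cite{azar}, who introduced \texttt{MSR-O} under the name \emph{capital investment}. They obtain a constant ratio when a lower rent always comes with a higher fee. For general markets with $n$ shops, fee ratio $C$ and rent ratio $P$, they prove the deterministic bounds
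\[
O\big(\min\{\log n,\ \log C,\ \log\log P\}\big),\qquad
\Omega\Big(\min\Big\{\frac{\log n}{\log\log n},\ \log C,\ \frac{\log\log P}{\log\log\log P}\Big\}\Big).
\]
We know of no later improvement to either bound. For randomized strategies, we know of no better upper bound and of no lower bound above $e$~\cite{acr}.

Our methods build on the parking permit problem of Meyerson~\cite{meyerson}. With $K$ permit types, Coester and Turoczy~\cite{coester} show that its ratios are $K$ and $\ln K+\ln\ln K+O(1)$. Logarithmic and doubly logarithmic bounds, up to constant factors, are known for covering by intervals that are given in advance~\cite{naor,ameli}, and Fotakis and Koutris~\cite{fotakis} derive lower bounds for clustering from parking permits.

We borrow several ideas. From~\cite{meyerson} we take the adversary that strikes whenever the consumer is uncovered, and the use of random nested intervals. Multiplicative updates come from the primal-dual method~\cite{bn}, and our choice of a small additive term follows~\cite{coester}. Rapidly decreasing rents are a standard way to force purchases~\cite{acr,meng}. The sharp lower bounds of~\cite{coester} are stated in terms of the number of permit types and do not limit the ratios between prices. Here the whole market must fit into $n$ shops, so additive precision calls for closely spaced fees and different arguments.

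\subsection{Our Contributions}

Throughout, $\log$ denotes the logarithm to base $2$.
\begin{enumerate}
\item With $\mu=\min\{n,C\}$, the optimal deterministic ratio is $\log\mu\pm O(1)$. The lower bound rests on an entropy inequality.
\item The optimal randomized ratio is $\ln\ln\mu+2\ln\ln\ln\mu\pm O(1)$. Randomization therefore gives an exponential improvement.
\item With $m=\min\{\log n,\log C,\log\log P\}$, the deterministic ratio is $\Theta(m)$. This closes both gaps left in~\cite{azar}. The randomized ratio is $(1+o(1))\ln m$.
\item For a group of fluctuating size, the ratios are $\Theta(\log n)$ and $\Theta(\log\log n)$, independently of the size of the group.
\end{enumerate}

\section{BASIC PROBLEM}

We first formulate the problem and state its solution in Theorem~\ref{thm:main}. Lemmas~\ref{lem:ruler}--\ref{lem:randup} give the strategies of the consumer. Lemmas~\ref{lem:rounds}--\ref{lem:randlow} give the matching strategies of her opponent, \emph{nature}.

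\subsection{Formulation}

The season is an interval $[0,T)$. Shop $i$ has an entry fee $a_i\ge0$ and a rent $r_i\ge0$ per unit time. It opens at some time and then stays open, and at least one shop opens at time $0$. The consumer must be at an open shop at all times. She pays its rent while she stays, and its fee whenever she enters. She does not know $T$ or the shops that are yet to open.

Let $\OPT$ be the optimal offline cost. A strategy has ratio $\gamma$ if its expected cost is at most $\gamma\cdot\OPT$ on every market. Nature fixes the market without seeing the consumer's random choices. We consider markets with at most $n$ shops, whose fees differ by a factor of at most $C$ and whose rents differ by a factor of at most $P$. These bounds may be infinite, and the consumer knows them. In this section $P=\infty$.

\begin{theorem}\label{thm:main}
Let $\mu=\min\{n,C\}$. As $\mu\to\infty$, the optimal ratio of \texttt{MSR-O} is
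\begin{itemize}
\item[(a)] $\log\mu\pm O(1)$ for deterministic strategies;
\item[(b)] $\ln\ln\mu+2\ln\ln\ln\mu\pm O(1)$ for mixed strategies.
\end{itemize}
\end{theorem}

Part (a) follows from Lemmas~\ref{lem:ruler} and~\ref{lem:detlow}. Part (b) follows from Lemma~\ref{lem:randup} with $m=\log\mu$ and Lemma~\ref{lem:randlow} with $B=\lfloor m/2\rfloor$.

\emph{Comments on the model.} A shop in~\cite{ai} also has a buying price $b$. We represent it by two shops with (fee, rent) equal to $(a,r)$ and $(a+b,0)$. This leaves $\OPT$ unchanged and can only raise the online cost. Conversely, prohibitive buying prices recover our model. Hence the bounds in terms of $n$ also hold for their price structure.

In~\cite{azar}, demand arrives in unit orders. Our upper bounds carry over: for each order, simulate one unit of time, make the same purchases, and use the best machine owned. Our lower bounds carry over because they use rounds of integer length.

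\subsection{Deterministic Strategy of the Consumer}

The consumer starts at an open shop of least fee. Let $D(t)$ be the rent she has paid by time $t$. She follows two rules, and moves only if her rent strictly decreases.
\begin{enumerate}
\item When $D$ reaches an odd multiple of $2^j$, for $j\in\mathbb Z$, she moves to the open shop of lowest rent among those with fee below $2^{j+1}$. We call this a \emph{level-$j$ move}.
\item She moves to a shop with fee $0$ as soon as it is open.
\end{enumerate}
Only levels with $2^{j+1}$ above the least positive open fee matter, so there are finitely many events. The strategy needs neither $n$ nor $C$.

\begin{lemma}\label{lem:ruler}
This strategy has ratio at most $\log\mu+7$.
\end{lemma}

\begin{proof}
Suppose the optimum stays at shop $i$ during $[s,e)$, where $2^j\le a_i<2^{j+1}$. Every positive multiple of $2^j$ triggers rule 1 at a level at least $j$. So once $D$ has grown by $2^j$ after time $s$, the consumer's rent is at most $r_i$. Hence $D(e)-D(s)\le a_i+r_i(e-s)$, and by rule 2 this also holds if $a_i=0$. Summing over the stays gives $D:=D(T)\le\OPT$. Her first fee is also at most $\OPT$.

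Level $j$ has no moves if $2^j>D$. Otherwise it has at most $(D/2^j+1)/2$ moves, which cost at most $D+2^j$. Thus any $h$ levels cost at most $(h+2)D$ together.

She makes at most $n$ moves, so the levels with $2^{j+1}\le D/n$ cost at most $D$. At most $\log n+2$ other levels have moves. Similarly, if all fees lie in $[a,Ca]$, then the levels with $2^{j+1}\le a$ have no moves, and those with $2^j>Ca$ have at most $D/(Ca)$ moves, which cost at most $D$. At most $\log C+2$ levels remain. Her total cost is therefore at most $\OPT+D+D+(\log\mu+4)D$.
\end{proof}

\subsection{Mixed Strategy of the Consumer}

Fix $q>1$ and $\delta>0$. At each time, at most $\kappa$ powers of $q$ serve as \emph{budgets}; we choose them below. The \emph{best shop} for budget $b$ is an open shop of lowest rent among those with fee at most $b$, if there is one.

We maintain a distribution $p$ over the open shops, initially concentrated on a shop of least fee. Let $\rho(t)$ be the highest rent in its support. The distribution evolves as follows.
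\begin{enumerate}
\item \emph{Growth.} Shop $i$ gains mass at rate $p_i(\rho-r_i)/a_i$.
\item \emph{Seeding.} For each budget, its best shop $j$ gains further mass at rate $\delta(\rho-r_j)^+/a_j$.
\item \emph{Removal.} The mass gained is taken proportionally from the shops with rent $\rho$.
\item \emph{Free shops.} If an open shop $j$ has fee $0$, all mass at rents above $r_j$ moves to $j$ at once. Afterwards $(\rho-r_j)^+=0$, and we read its rates in rules 1 and 2 as $0$.
\end{enumerate}

The function $\rho$ never increases. Between the finitely many times at which $\rho$, the open shops or the relevant budgets change, $p$ solves a linear differential equation. The consumer realizes $p$ by a Markov chain. She stays put if her rent is below $\rho$. Otherwise she jumps to shop $j$ at a rate equal to the gain rate of $j$ divided by the mass at rent $\rho$. By the forward equation, her location at time $t$ has law $p(t)$.

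In this subsection, let $D(t)=\int_0^t\rho(s)\ud s$.

\begin{lemma}\label{lem:cost}
The expected cost is at most $\OPT+(1+\kappa\delta)D(T)$.
\end{lemma}

\begin{proof}
The first fee is at most $\OPT$. Expected rent accrues at rate $\sum_ip_ir_i$, and growth costs fees at rate $\sum_ip_i(\rho-r_i)$. These add up to $\rho$. Seeding costs at most $\kappa\delta\rho$ per unit time.
\end{proof}

\begin{lemma}\label{lem:catch}
If shop $i$ is open and $b\ge a_i$ is a budget throughout $[s,e)$, then
\[
\int_s^e(\rho-r_i)^+\ud t\le b\ln(1+1/\delta).
\]
\end{lemma}

\begin{proof}
Let $z$ be the mass on shops with fee at most $b$ and rent at most $r_i$. These include the best shop for $b$. The condition $\rho>r_i$ holds on an initial part of $[s,e)$. On that part none of this mass is removed, so $z'\ge(z+\delta)(\rho-r_i)/b$. Since $0\le z\le1$, integrating the derivative of $\ln(z+\delta)$ gives the claim.
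\end{proof}

\begin{lemma}\label{lem:randup}
If $n\le2^m$ or $C\le2^m$, some mixed strategy has ratio at most $\ln m+2\ln\ln m+O(1)$.
\end{lemma}

\begin{proof}
Assume that $m$ is large. Set $q=1+1/\ln m$, $\kappa=\lceil\log_q(q4^m)\rceil=\Theta(m\ln m)$ and $\delta=1/(\kappa\ln m)$. Then
\[
A:=1+q\ln(1+1/\delta)=\ln m+2\ln\ln m+O(1).
\]
Consider an offline strategy that pays $F$ in fees and $R$ in rent.

If $C\le2^m$, let $a$ be the consumer's first fee, and take as budgets all powers of $q$ in $[a2^{-m},qa2^m)$. Each shop $i$ has a budget in $[a_i,qa_i)$. Applying Lemma~\ref{lem:catch} to each offline stay gives $D(T)\le R+AF$.

Otherwise, take as budgets at time $t$ the powers of $q$ in $[4^{-m}D(t),qD(t))$. We may assume $D(T)>0$. For an offline stay at shop $i$ during $[s,e)$, put $\bar a=\max\{a_i,4^{-m}D(T)\}$ and let $b$ be the power of $q$ in $[\bar a,q\bar a)$. This $b$ is a budget whenever $D(t)\ge\bar a$. Hence $D(e)-D(s)\le r_i(e-s)+A\bar a$ by Lemma~\ref{lem:catch}. If the offline strategy has at most $2^{m+1}$ stays, summing and rearranging gives
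\begin{equation}\label{eq:clock}
D(T)\le\frac{R+AF}{1-2A\cdot2^{-m}}.
\end{equation}
An optimal strategy needs at most $n$ stays. In both cases, Lemma~\ref{lem:cost} bounds the ratio by $1+(1+O(1/\ln m))A=A+O(1)$.
\end{proof}

\subsection{Strategy of Nature}

\subsubsection{A Game in Rounds}

All our lower bounds use one game. It has levels $1,\dots,K$ with fees $1=f_1<\dots<f_K$. In every round, each level has one \emph{valid} shop. After the round, nature announces a \emph{cut} $j$. If $j<K$, the valid shops of levels $1,\dots,j$ become obsolete and new ones replace them. If $j=K$, the season ends. Nature may also end the season after any round.

A \emph{level-$j$ run} is a maximal sequence of consecutive rounds whose interior cuts are all below $j$. It is the period of validity of one level-$j$ shop. A round is \emph{served} if, by its end, the consumer has entered some shop that is valid in it. For an interval $I$ of rounds, let $c(I)$ be the least total fee of a set of shops that contains a valid shop for each round of $I$. Write $c$ for this value on the whole season. Note that $1\le c\le f_K$.

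\begin{lemma}\label{lem:rounds}
Let $\beta,Q\ge2$ be integers. Suppose nature never lets a run contain more than $\beta$ runs of the next lower level. Then the game can be played online as a market with rent ratio at most $Q^{2\beta^{K-1}}$, in which every unserved round costs the consumer at least $Q$, and $\OPT\le(1+2/Q)c$.
\end{lemma}

\begin{proof}
Keep a counter $u$, initially $0$. A round played at value $u$ lasts $Q^{2u}$ time units. A cut $j$ raises $u$ to the next multiple of $\beta^{j-1}$. By assumption the result is not a multiple of $\beta^j$. Hence $\lfloor u/\beta^{i-1}\rfloor$ changes exactly for the levels $i\le j$, and $u<\beta^{K-1}$ throughout.

The valid shop of level $i$ has rent $Q^{-2v-1}$, where $v$ is the largest integer with $\lfloor v/\beta^{i-1}\rfloor=\lfloor u/\beta^{i-1}\rfloor$. While valid, it charges at most $\sum_{u\le v}Q^{2u-2v-1}\le2/Q$ in total, and its fee is at least $1$. An obsolete shop has $v<u$, so it charges at least $Q$ per round.
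\end{proof}

\subsubsection{Against Deterministic Strategies}

Let $f_j=j^2$. A sequence of cuts can be read as a merge tree, with the largest cut at the root. The next lemma resembles the entropy bound on the cost of such a tree. Its proof is in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:entropy}
If $f_j=j^2$, then the interior cuts $j_1,\dots,j_{N-1}$ of any season satisfy
\[
\sum_{t<N}(j_t^2-j_t)\ge c\,(\log c-8).
\]
\end{lemma}

\begin{lemma}\label{lem:detlow}
Every deterministic strategy has ratio at least $\log\mu-O(1)$.
\end{lemma}

\begin{proof}
Take $K=\lfloor\sqrt{\mu/2}\rfloor$, $\beta=K^2$ and $Q=K^4$. If a round is unserved, nature stops, and the ratio is at least $K^2/2$. Otherwise, let $j_t$ be the highest level of a valid shop that the consumer enters in round $t$. Nature stops if $j_t=K$ or $j_1+\dots+j_t\ge K^2$, and otherwise announces the cut $j_t$. She thus needs a new shop in every round.

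There are at most $K^2$ rounds and $K+K^2\le\mu$ shops, and the fee ratio is $K^2\le\mu$. If all $N$ rounds are served, the stopping rule gives $\sum_{t<N}j_t+j_N^2\ge K^2$. By Lemma~\ref{lem:entropy}, she pays at least
\[
\sum_{t\le N}j_t^2\ \ge\ K^2+c\,(\log c-8)\ \ge\ c\,(\log K^2-8),
\]
where we used $K^2/c\ge\log(K^2/c)$. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\subsubsection{Against Mixed Strategies}

Let $B$ be a large integer, and set
\[
x=\lfloor\ln B+2\ln\ln B\rfloor,\qquad K=xB+1,\qquad f_j=2^{(j-1)/x}.
\]
Nature draws the cuts independently, with $\Pr[\text{cut}\ge j]=1/f_j$. The expected number of rounds is $2^B$. For the consumer, every valid shop costs exactly its expected remaining number of rounds. The optimum, however, can select the unusually long runs. The next lemma is proved in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:cover}
$\mathbb E[c]\le2^B\big(1/x+O(1/x^2)\big)$.
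\end{lemma}

\begin{lemma}\label{lem:randlow}
Every mixed strategy has ratio at least $\ln B+2\ln\ln B-O(1)$ on markets with $n\le4^B$, $C\le2^B$ and $\log\log P=O(B\ln^2B)$.
\end{lemma}

\begin{proof}
First consider a deterministic strategy in the game without limits, and charge it $1$ for each unserved round. A valid level-$j$ shop, entered in any round, remains valid for $f_j$ rounds in expectation, whatever the past. Every served round lies in such a period. So her expected cost is at least the expected number of rounds, which is $2^B$.

Now take $\beta=4B$ and $Q=B$. End the season early if it would exceed $B2^B$ rounds or violate the condition of Lemma~\ref{lem:rounds}. The first event has probability at most $e^{-B}$. A run continues after one of its sub-runs with probability $1-2^{-1/x}\le1/2$, so the second event occurs within $B2^B$ rounds with probability at most $KB2^B2^{-\beta}$. For large $B$ the sum is at most $2^{-B}$.

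A strategy for the truncated game extends to the full game by entering the level-$K$ shop at the moment of truncation. Hence its expected cost is at least $2^B-1$. Truncation does not increase $c$. By Lemmas~\ref{lem:rounds} and~\ref{lem:cover}, every deterministic strategy therefore has expected cost at least $(x-O(1))\,\mathbb E[\OPT]$. Averaging over the consumer's random choices gives the bound for mixed strategies.

The market has at most $KB2^B\le4^B$ shops and fee ratio $2^B$. By Lemma~\ref{lem:rounds}, $\log\log P=O(K\log\beta)=O(B\ln^2B)$.
\end{proof}

\section{SKI RENTAL WITH BOUNDED RENTS}

We now allow all three parameters to be finite.

\begin{theorem}\label{thm:rents}
Let $m=\min\{\log n,\log C,\log\log P\}$. As $m\to\infty$, the optimal deterministic ratio is $\Theta(m)$, and the optimal ratio of mixed strategies lies between $\ln m-O(1)$ and $\ln m+2\ln\ln m+O(1)$.
\end{theorem}

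The market of Lemma~\ref{lem:detlow} uses too wide a range of rents for this purpose. The next lemma, proved in Appendix~\ref{app:rents}, shows that nature can work with $\beta=4$.

\begin{lemma}\label{lem:four}
Every deterministic strategy has ratio $\Omega(K)$ on markets with $n\le4^K$, $C\le2^K$ and $\log P\le8^K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rents}]
For the lower bounds, use Lemma~\ref{lem:four} with $K=\lfloor m/3\rfloor$, and Lemma~\ref{lem:randlow} with $B=\lfloor\eta m/\ln^2m\rfloor$ for a small constant $\eta>0$. For this $B$, we have $\ln B+2\ln\ln B=\ln m-O(1)$.

For the upper bounds, only the case $m=\log\log P$ remains. The deterministic bound is that of~\cite{azar}. It also follows from the proof of Lemma~\ref{lem:ruler} if the consumer moves only when her rent is at least halved: then $D\le2\,\OPT$, and she makes at most $\log P$ moves.

For the mixed bound, consider the offline strategy that starts with the optimum and follows one of its moves only when this at least halves its own rent. It has at most $1+\log P\le2^{m+1}$ stays. It pays at most the fees and twice the rent of the optimum. Since $A\ge2$, it satisfies $R+AF\le A\cdot\OPT$, and we apply~\eqref{eq:clock} and Lemma~\ref{lem:cost}.
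\end{proof}

\section{SKI RENTAL FOR A GROUP}

At time $t$ there are now $\lambda(t)$ skiers. The integer $\lambda(t)$ is revealed online and changes finitely often. We ignore periods with $\lambda=0$. The consumer may buy any number of memberships at an open shop $i$ for $a_i$ each, and she keeps them. Each skier uses a separate membership and pays its rent. An unused membership costs nothing. Memberships can be passed from one skier to another, so the problem does not split into independent copies of \texttt{MSR-O}.

\begin{theorem}\label{thm:group}
With at most $n$ shops and arbitrary group sizes, the optimal ratio is $\Theta(\log n)$ for deterministic strategies and $\Theta(\log\log n)$ for mixed strategies.
\end{theorem}

The lower bounds are Lemmas~\ref{lem:detlow} and~\ref{lem:randlow} with $\lambda\equiv1$; their proofs never charge for returning to a shop. The upper bounds follow from Lemmas~\ref{lem:gdet}--\ref{lem:round}, which are proved in Appendix~\ref{app:group}.

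\subsection{Common Rules}

Assume $n\ge8$, and allow fractional holdings $h_i$ for the moment. Let $\rho(t)$ be the least $r$ with $\sum_{i:r_i\le r}h_i\ge\lambda(t)$, and let $D(t)=\int_0^t\lambda\rho\ud s$. Both strategies apply the following rules immediately.
\begin{enumerate}
\item \emph{Shortage.} If the total holding is below $\lambda$, buy the missing amount at an open shop of least fee.
\item \emph{Top-up.} If an open shop $i$ has $a_i\le D/(n\lambda)$ and $h_i<\lambda$, raise $h_i$ to $\lambda$.
\end{enumerate}
The budgets at time $t$ are the powers of $2$ in the interval $\big(D/(n\lambda),\,8D/\lambda\big)$. Those below every positive open fee are ignored. There are at most $\kappa=\lceil\log(8n)\rceil$ budgets at a time.

\subsection{Strategies of the Consumer}

In the deterministic strategy, each power $b$ of $2$ has a purse, which fills at rate $\lambda\rho$ while $b$ is a budget. When the purse reaches $b$, the consumer empties it and buys one membership at the best shop for $b$.

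\begin{lemma}\label{lem:gdet}
This strategy has ratio $O(\log n)$.
\end{lemma}

The mixed strategy rounds a fractional process. In that process, $h_i$ grows at rate $h_i(\rho-r_i)^+/a_i$. For each budget, its best shop $j$ is also seeded at rate $\lambda(\rho-r_j)^+/(\kappa a_j)$. For shops with fee $0$, the top-up rule makes the numerators vanish, and we read these rates as $0$.

\begin{lemma}\label{lem:gfrac}
In the fractional process, both $D(T)$ and the total fees are $O(\log\log n)\cdot\OPT$.
\end{lemma}

\begin{lemma}\label{lem:round}
There is an online mixed strategy whose rent is at most $D(T)$ and whose expected fees are at most $36$ times those of the fractional process.
\end{lemma}

\section{CONCLUSIONS}

When all shops are known in advance, the consumer can guarantee a constant ratio. When $n$ shops open over time, the best ratio is $\log_2n$ without randomization and $\ln\ln n+2\ln\ln\ln n$ with it, each up to an additive constant. A fluctuating group changes these ratios by at most a constant factor.

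We have not determined the leading constants for groups. When the rent ratio is the binding parameter, the leading deterministic constant and the second-order randomized term also remain open.

\appendix

\section{PROOF OF THEOREM 1}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:entropy}}

Let $\varphi(s)=s\log s-8s+8\sqrt s$. For an interval $I$ of rounds, let $W(I)$ be the sum of $j^2-j$ over its interior cuts. We show by induction on the length of $I$ that
\[
W(I)\ge\varphi(s)\qquad\text{for every real } s\in[1,c(I)].
\]
Taking the whole season and $s=c$ then proves the lemma.

For $1\le s\le2$, we have $s\log s\le2(s-1)$ and $s-\sqrt s\ge(s-1)/2$, so $\varphi(s)\le0$. This covers single rounds, for which $c(I)=1$.

Let $s>2$. Split $I$ into $I'$ and $I''$ at a largest interior cut $j$. One shop of level $j+1$ is valid throughout $I$, so $s\le(j+1)^2$. Since $c(I)\le c(I')+c(I'')$, we can write $s=s'+s''$ with $s'\in[1,c(I')]$ and $s''\in[1,c(I'')]$.

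Put $\theta=s'/s$ and $w=2\sqrt{\theta(1-\theta)}\in[0,1]$. The binary entropy, in bits, satisfies $H(\theta)\le w$~\cite{lin}. By concavity, $\sqrt\theta+\sqrt{1-\theta}=\sqrt{1+w}\ge1+\frac38w$. Therefore
\begin{align*}
\varphi(s)-\varphi(s')-\varphi(s'')
&=sH(\theta)-8\sqrt s\,\big(\sqrt\theta+\sqrt{1-\theta}-1\big)\\
&\le w\sqrt s\,(\sqrt s-3)\ \le\ \max\{0,(j+1)(j-2)\}\ \le\ j^2-j.
\end{align*}
As $W(I)=W(I')+W(I'')+j^2-j$, the induction is complete. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}

\textbf{Step 1: the runs around one round.} Consider a two-sided infinite sequence of independent cuts, and fix round $0$. Let $U_j$ and $V_j$ be the numbers of rounds to its right and left in its level-$j$ run. The processes $U$ and $V$ are independent.

The values $U_1,\dots,U_i$ reveal only that the cut ending the level-$i$ run is at least $i$, and nothing about later cuts. Hence $U$ has independent increments. For $i<j$, the increment $U_j-U_i$ is $0$ with probability $f_i/f_j$. Otherwise it is geometric on $\{1,2,\dots\}$ with mean $f_j$. The same holds for $V$.

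\textbf{Step 2: one block of levels.} A \emph{block} is a set of levels $[i,i+2x)$ with $f_i\ge2^{B/2}$ and $i+2x\le K$. Put $Z_j=(U_j-U_i)+(V_j-V_i)$. For a threshold $\tau\in[x/2,x]$, the block \emph{succeeds} if $Z_j\ge\tau f_j$ for some level $j$ in it. Disjoint blocks succeed independently. We claim that
\begin{equation}\label{eq:block}
\Pr[\text{the block succeeds}]\ge x^2e^{-\tau}/3000.
\end{equation}

For $i+x\le j<i+2x$, let $E_j$ be the event that $\tau f_j\le Z_j<\tau f_{j+1}$ and $Z_{i+2x}=Z_j$. These $x$ events are disjoint, and each implies success. Write $f=f_j$. Both $U$ and $V$ grow between levels $i$ and $j$ with probability $(1-f_i/f)^2\ge1/4$. Given this,
\[
\Pr[Z_j=k]=(k-1)f^{-2}(1-1/f)^{k-2}.
\]
The interval $[\tau f,\tau f_{j+1})$ has length at least $\tau f(\ln2)/x\ge f/3$, so it contains at least $f/6$ integers $k$. Each satisfies $k-1\ge\tau f/2$ and $k\le(\tau+1)f$. As $f\ge x+2$, we get $(1-1/f)^k\ge e^{-k/(f-1)}\ge e^{-\tau-2}$. Finally, there is no further growth up to level $i+2x$ with probability $(f/f_{i+2x})^2\ge1/4$. Thus $\Pr[E_j]\ge\tau e^{-\tau-2}/192$, and summing over $j$ proves~\eqref{eq:block}.

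\textbf{Step 3: choosing the shops.} Let $G=\lfloor x/2\rfloor$. Going down from level $K$, form consecutive groups $g=0,\dots,G$. Group $g$ consists of $\lfloor B/2^{g+3}\rfloor$ blocks and has threshold $x-g$. There are at most $B/4$ blocks in all, so their fees are at least $2^{B/2}$.

For large $B$, group $g$ has at least $B/2^{g+4}$ blocks, and $x^2e^{-x}\ge1/B$. By~\eqref{eq:block}, the probability that no block of group $g$ succeeds is at most
\[
\varepsilon_g=\exp\big(-(e/2)^g/48000\big).
\]
Note that $\sum_g\varepsilon_g=O(1)$ and $\varepsilon_G=O(1/x^2)$.

Call a level-$j$ run \emph{long} if $j$ lies in some group $g$ and the run has at least $(x-g)f_j$ rounds. For each round, select the long run of highest level that contains it, or its level-$1$ run if there is none. Runs are nested or disjoint, so the selected runs partition the rounds. Divide the fee of each selected run equally among its rounds.

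If a block of group $g$ succeeds, the share of round $0$ is at most $1/(x-g)$. It is always at most $1$. Its expectation is therefore at most
\[
\frac1x+\sum_{g<G}\varepsilon_g\Big(\frac1{x-g-1}-\frac1{x-g}\Big)+\varepsilon_G=\frac1x+O\Big(\frac1{x^2}\Big).
\]

\textbf{Step 4: returning to one season.} The share of a round depends only on its level-$K$ run and its position in that run. Fix a possible season $\sigma$ and a position $t$ in it. The probability that the level-$K$ run of round $0$ equals $\sigma$, with round $0$ at position $t$, is $2^{-B}\Pr[\text{the season is }\sigma]$. The factor $2^{-B}$ accounts for the cut preceding the run. Summing over $\sigma$ and $t$, the expected total of the shares in a season is $2^B$ times the expected share of round $0$. This total is at least $c$. \qed

\section{BOUNDED RENTS}\label{app:rents}

\subsection{Proof of Lemma~\ref{lem:four}}

Take $f_j=2^{j-1}$, $\beta=4$ and $Q=4^K$. If a round is unserved, nature stops, and the ratio is at least $2^K$. Otherwise, let $j_t$ be the highest valid level that the consumer enters in round $t$. Nature announces the smallest cut $j\ge j_t$ that does not start a fifth level-$j$ run inside the current level-$(j+1)$ run. If no $j<K$ qualifies, it announces $K$.

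Thus a run of level $j\ge2$ ends only if it has four sub-runs or its last round has $j_t\ge j$. There are at most $4^K$ shops, and Lemma~\ref{lem:rounds} gives $\log P\le K4^K\le8^K$.

For a level-$j$ run $I$, put $S_j(I)=\sum_{t\in I}\min\{f_{j_t},f_j\}$. We claim that
\[
S_j(I)\ge f_j+\tfrac12\,c(I)\log c(I).
\]
For $j=1$ both sides equal $1$. For $j\ge2$, let $I$ have $k\le4$ sub-runs, with values $c_1,\dots,c_k\ge1$ and sum $s\ge c(I)$. By convexity, and since $c(I)\le f_j$,
\[
\sum_ic_i\log c_i\ \ge\ s\log\frac sk\ \ge\ c(I)\log c(I)-f_j\log k.
\]
By induction, the values $S_{j-1}$ of the sub-runs add up to at least $\frac12(k-\log k)f_j+\frac12c(I)\log c(I)$. If $k=4$, this proves the claim. Otherwise the last round has $j_t\ge j$ and contributes a further $f_j/2$ to $S_j(I)$. This suffices because $k-\log k\ge1$.

At level $K$, the claim shows that the consumer pays at least $f_K+\frac12c\log c\ge\frac12c\log f_K=\frac12(K-1)c$. Since $\OPT\le2c$, the lemma follows. \qed

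\section{GROUPS}\label{app:group}

Let the optimum pay $F$ in fees and $R$ in rent. We begin with facts that hold for both processes.

The shortage rule costs at most $F$. Indeed, it can raise the total holding within the range $[k-1,k]$ only when the demand first reaches $k$. By then the optimum has bought its $k$-th membership, at no less than the current least fee. The top-up rule spends at most $D(T)/n$ at each shop, hence at most $D(T)$ in all.

The times with $D(t)\le F$ contribute at most $F$ to $D(T)$. At any later time, we classify the $\lambda$ memberships used by the optimum according to their fee $a$.
\begin{itemize}
\item \emph{Cheap:} $a\le D/(n\lambda)$. By the top-up rule, the rent of such a membership is at least $\rho$.
\item \emph{Dear:} $a>4D/\lambda$. Since $F<D$, there are fewer than $\lambda/4$ of these.
\item \emph{Medium:} all others. The power of $2$ in $[a,2a)$, which we call the \emph{class} of the membership, is then a budget.
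\end{itemize}

Both proofs assign disjoint parts of the consumer's holdings to memberships of the optimum. A part assigned to a membership has no higher rent than that membership. A membership is \emph{matched} once an amount $4$ is assigned to it. The total holding at rents below $\rho$ is less than $\lambda$, so fewer than $\lambda/4$ matched memberships have rent below $\rho$.

\subsection{Proof of Lemma~\ref{lem:gdet}}

Assign each purchase from purse $b$ to an unmatched membership of class $b$ that the optimum has already bought, if there is one. Let $N_b$ be the number of memberships of class $b$ that the optimum ever buys.

The purchases from purse $b$ divide time into intervals, and in each the purse receives at most $b$. Suppose some class-$b$ membership is unmatched during an interval. Then either the interval ends with an assigned purchase, or it is the last one and that membership is never matched. So there are at most $4N_b$ such intervals. Hence the times at which a medium membership is unmatched contribute at most $\sum_b4bN_b\le8F$ to $D(T)$.

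At all other times with $D>F$, at least $\lambda/2$ of the memberships used by the optimum have rent at least $\rho$. These times contribute at most $2R$. So $D(T)\le9F+2R$.

The consumer pays at most $D(T)$ in rent, $F+D(T)$ under the common rules, and $\kappa D(T)$ from the purses. The total is $O(\log n)\cdot\OPT$. \qed

\subsection{Proof of Lemma~\ref{lem:gfrac}}

Growth costs fees at rate $\sum_ih_i(\rho-r_i)^+\le\lambda\rho$, and seeding costs at most $\lambda\rho$ per unit time. The total fees are thus at most $F+3D(T)$.

Take a membership of the optimum with fee $a$, rent $r$ and class $b$. Call it \emph{active} while it is used, medium and unmatched, and $r<\rho$. While it is active, assign to it the growth of the holdings already assigned to it, and a $1/\lambda$ share of the seeding for budget $b$. At most $\lambda$ memberships are active at once, so the assigned parts are disjoint.

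Its assigned amount $z$ lies at shops with fee at most $b$ and rent at most $r$. While it is active,
\[
z'\ge(z+1/\kappa)(\rho-r)/b.
\]
So the integral of $\rho-r$ over its active times is at most $2a\ln(1+4\kappa)$.

At a time with $D>F$, sum $\rho$ over the $\lambda$ memberships used by the optimum. The dear ones, together with the matched ones of rent below $\rho$, contribute at most $\lambda\rho/2$. Each other one is active or has rent at least $\rho$. Therefore
\[
\frac{\lambda\rho}2\le\sum_{\text{used}}r+\sum_{\text{active}}(\rho-r).
\]
Integrating gives $D(T)\le F+2R+4F\ln(1+4\kappa)$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Shop $i$ issues tokens so that it has issued $\lfloor4nh_i\rfloor$ of them at every time. Insert the tokens one at a time into a list sorted by increasing rent, with ties in order of issue. The position of a token never decreases.

For $j\ge0$, \emph{band} $j$ consists of the positions $n2^j+1,\dots,2n2^j$. If $2^j\le\lambda<2^{j+1}$, at least $4n\lambda-n\ge2n2^j$ tokens have rent at most $\rho$. Band $j$ is then full, and all its tokens have rent at most $\rho$.

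Give band $j$ a set of $n2^j$ seats. A token entering the band takes the seat of the token that leaves, or the first empty seat if none leaves. It keeps this seat until it leaves, and it never returns. So far everything is determined by the input.

The consumer chooses one seat of each band uniformly at random, and buys memberships as follows.
\begin{enumerate}
\item When a token is issued, she buys one membership at its shop with probability $8/n$, independently of all else.
\item If $2^j\le\lambda<2^{j+1}$ and she has fewer than $\lambda$ memberships of rent at most $\rho$, she buys $2^{j+1}$ memberships at the shop of the token in the chosen seat of band $j$.
\end{enumerate}
She always has $\lambda$ memberships of rent at most $\rho$, so her total rent is at most $D(T)$.

Fix a token and a band $j$ that it enters. Rule 2 applies to this pair at most once, since the memberships bought prevent a repeat while the token stays in the band. It applies only if two independent events occur. First, the token has the chosen seat, which has probability $1/(n2^j)$. Second, consider the first $n2^j$ tokens of the list at the moment it enters. They stay ahead of it, so fewer than $2^{j+1}$ of them can have led to a purchase under rule 1. The expected number of such purchases is $8\cdot2^j$, and by the Chernoff bound this event has probability at most $\exp(-2^{j+1})$.

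The expected number of memberships bought on account of one token is thus at most
\[
\frac8n+\sum_{j\ge0}\frac{2^{j+1}}{n2^j}\exp(-2^{j+1})\le\frac9n.
\]
Shop $i$ issues at most $4nh_i$ tokens, so she buys at most $36h_i$ memberships there in expectation. \qed

\end{document}
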